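# Weak Boolean Ramsey numbers are superlinear

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R^{\mathrm w}_q(n)$ be the least $N$ such that every $q$-colouring of the Boolean lattice $Q_N$ contains a monochromatic, not necessarily induced, copy of $Q_n$. Cox and Stolee asked whether $R^{\mathrm w}_q(n)$ is linear in $n$. We show that it is not, for any $q\ge2$, by proving $R^{\mathrm w}_2(n)=\Omega(n^{5/4}/\ln^2 n)$. The best previous lower bound was $2n+1$. We also prove superlinear lower bounds for the two corresponding density problems.

## 1. Introduction

Let $Q_n$ be the family of subsets of $[n]=\{1,\dots,n\}$, ordered by inclusion. A *weak embedding* is an injective map $\phi:Q_n\to Q_N$ such that $A\subseteq B$ implies $\phi(A)\subseteq\phi(B)$. Its image is a *weak copy* of $Q_n$. If the converse implication also holds, the copy is *induced*. A family is *$Q_n$-free* if it contains no weak copy of $Q_n$.

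The *weak Boolean Ramsey number* $R^{\mathrm w}_q(n)$ is the least $N$ such that every $q$-colouring of $Q_N$ contains a monochromatic weak copy of $Q_n$. Cox and Stolee [5] proved $qn\le R^{\mathrm w}_q(n)\le 2qn^2$. They called its determination the main open question on 1-uniform Boolean Ramsey numbers, and asked the following.

**Question** (Cox and Stolee [5, Section 6]). *Is $R^{\mathrm w}_q(n)$ linear in $n$?*

For two colours and large $n$, it was known that
$$2n+1\le R^{\mathrm w}_2(n)\le 0.96n^2 .$$
The lower bound is due to Cox and Stolee [5], and Grósz, Methuku and Tompkins [10] gave an explicit construction for it. The upper bound is due to Axenovich and Winter [2].

Induced copies are easier to avoid. For them, the lower bound was raised to $2.02n$ by Winter [14] and to $2.7n+O(1)$ by Ivan and Wessels [11]. Very recently, Gajdzica, Hodor and Micek [7] raised it to $\Omega((n/\ln n)^{3/2})$. These bounds do not imply lower bounds for weak copies.

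We answer the question in the negative.

**Theorem 1.** *There is an absolute constant $c>0$ such that, for all sufficiently large $n$ and all $q\ge2$,*
$$R^{\mathrm w}_q(n)\ge R^{\mathrm w}_2(n)\ge \frac{c\,n^{5/4}}{\ln^2 n}.$$

### Density versions

The *Lubell mass* of $\mathcal F\subseteq Q_N$ is $\sum_{S\in\mathcal F}\binom N{|S|}^{-1}$. A standard route to upper bounds on Ramsey numbers is that if all $Q_n$-free families have mass at most $L$, then $R^{\mathrm w}_q(n)\le qL$; see [5, Section 2]. We show that this route cannot give an exponent below $3/2$.

**Theorem 2.** *For every sufficiently large $n$ there are $N$ and a $Q_n$-free family in $Q_N$ with Lubell mass $\Omega(n^{3/2}/\ln^{5/2}n)$.*

Let $\mathrm{La}(N,Q_d)$ be the largest size of a $Q_d$-free family in $Q_N$, and put
$$\pi(Q_d)=\liminf_{N\to\infty}\ \mathrm{La}(N,Q_d)\Big/\binom N{\lfloor N/2\rfloor}.$$
A conjecture of Bukh [4] and of Griggs and Lu [8] predicted that $\pi(Q_d)=d$. Ellis, Ivan and Leader [6] disproved this for $d\ge4$, and Tompkins [13] did so for $d=2$. For large $d$, the best lower bound we know of is $d+1-e^{-\Theta(d)}$, due to Ai, Liu and Song [1]. The upper bound $O(d^2)$ follows from [9]. We show that the prediction fails by an unbounded factor.

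**Theorem 3.** *As $d\to\infty$, we have $\pi(Q_d)\ge(\frac12-o(1))\,d\log_2 d$.*

### Method

Our starting point is the key idea of Gajdzica, Hodor and Micek [7]. They cut $Q_N$ into wide bands of levels and colour each band by a random monotone test, inspired by Talagrand [12]. The outcome of the test can be changed by adding or deleting a few elements, chosen from any large prescribed set. A monochromatic copy is therefore forced to leave a band after a few steps, and it runs out of bands.

In an induced copy the large prescribed set is always available. Each $x\in[n]$ has a private coordinate, which lies in $\phi(A)$ exactly when $x\in A$. Weak copies need not have such coordinates. For example, all $n$ singletons may be mapped to subsets of one set of size $\lceil\log_2(n+1)\rceil$. Moreover, the colouring dictates the steps, so a statement about typical $A$ is not enough.

Our main new ingredient, Lemma 4, replaces private coordinates. It shows that in any weak embedding, whatever steps are dictated, one can return many times to sets at which many coordinates are cheap to add. Section 3 gives the colouring of [7], with our parameters and full proofs. Section 4 combines the two to prove Theorems 1 and 2. Section 5 proves Theorem 3 by using the linear independence condition of [6] as the monotone test.

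**Conventions.** In Sections 2–4, $n$ is sufficiently large, $n\le N\le n^2$, and all implied constants are absolute. We put
$$m=\left\lfloor\frac{n}{10^5\ln n}\right\rfloor,\qquad t=\left\lceil \frac Nm\right\rceil .$$
A function $f$ on sets is *increasing* if $A\subseteq B$ implies $f(A)\le f(B)$.

## 2. A substitute for private coordinates

Let $\phi:Q_n\to Q_N$ be a weak embedding. The *price* of $y\in[N]$ at $A\subseteq[n]$ is
$$c_y(A)=\min\{|E|: E\subseteq[n],\ y\in\phi(A\cup E)\},$$
where $\min\emptyset=\infty$. Thus $c_y(A)=0$ exactly when $y\in\phi(A)$. For every $x\in[n]$,
$$c_y(A\cup\{x\})\le c_y(A)\le c_y(A\cup\{x\})+1. \tag{1}$$
Let
$$Y(A)=\{y\in[N]:1\le c_y(A)\le t\}.$$
This set is disjoint from $\phi(A)$. Call $A$ *rich* if $|Y(A)|\ge m$.

Given $D\subseteq Y(A)$, add to $A$ a minimizing set $E$ for each $y\in D$. This gives a set $B$ with
$$B\supseteq A,\qquad |B\setminus A|\le t|D|,\qquad \phi(B)\supseteq\phi(A)\cup D. \tag{2}$$

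A *jump rule* $J$ assigns to each rich set $A$ a set $J(A)$ with $A\subsetneq J(A)\subseteq[n]$. A *route* is a possibly empty sequence $A_1,\dots,A_s$ of rich sets with $J(A_i)\subseteq A_{i+1}$ for all $i<s$. Its *length* is $\sum_{i=1}^s|J(A_i)\setminus A_i|$.

**Lemma 4.** *For every weak embedding $\phi:Q_n\to Q_N$ and every jump rule, some route has length greater than $n/(200\ln n)$.*

*Proof.* Suppose not. We find a subgraph of the hypercube that has large minimum degree and no rich vertex, and along whose edges prices change slowly. A random walk on this subgraph then contradicts the injectivity of $\phi$.

**Step 1: a potential.** Let $w(A)$ be the largest length of a route $A_1,\dots,A_s$ with $J(A_s)\subseteq A$, the empty route being allowed. Then $w$ is increasing and $0\le w\le n/(200\ln n)$. If $A$ is rich, appending $A$ to such a route shows that
$$w(J(A))\ge w(A)+|J(A)\setminus A|.$$

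Define
$$u_y(A)=\max\{t-c_y(A),0\},\qquad H(A)=2(\ln n)\,w(A)+\frac{n}{100\,tN}\sum_{y\in[N]}u_y(A).$$
Each $u_y$ is increasing, with values in $[0,t]$. Hence $H$ is increasing and $0\le H\le n/50$. For every rich $A$,
$$e^{H(A)}\le n^{-2|J(A)\setminus A|}\,e^{H(J(A))}. \tag{3}$$

An *edge* is a pair $AB$ with $A\subset B\subseteq[n]$ and $|B|=|A|+1$. Call it *steep* if $H(B)-H(A)>1$. By (1), $u_y(B)-u_y(A)\in\{0,1\}$ on every edge. So every edge that is not steep satisfies
$$\sum_{y\in[N]}\bigl(u_y(B)-u_y(A)\bigr)^2\le \frac{100\,tN}{n}. \tag{4}$$

**Step 2: a subgraph of large minimum degree.** We claim that the hypercube has a nonempty subgraph $G$ with minimum degree at least $n/10$, no rich vertex and no steep edge.

Let $z_\ell$ be the average of $e^{H(A)}$ over all $A$ of size $\ell$, so $1\le z_\ell\le e^{n/50}$. Put $k_0=\lceil n/4\rceil$, and choose $k\in\{k_0,\dots,n\}$ maximizing $e^{-0.08k}z_k$. Comparison with $k_0$ gives $0.08(k-k_0)\le n/50$. Since $e^{0.08}<1.09$, we obtain
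$$n/4\le k\le 3n/4,\qquad z_{k+i}\le 1.09^{\,i}z_k\quad(0\le i\le n-k). \tag{5}$$

Give each set $X$ of size $k$ or $k+1$ the weight
$$\mu(X)=\frac{e^{H(X)}}{z_k\binom n{|X|}}.$$
Level $k$ has total weight $1$, and level $k+1$ has total weight at most $1.09$. Give each edge $AB$ between these levels the weight $\omega(AB)=\mu(A)/(n-k)$. The edge weights sum to $1$. Since $\binom nk(n-k)=\binom n{k+1}(k+1)$, we have
$$\omega(AB)\,e^{H(B)-H(A)}=\frac{\mu(B)}{k+1}. \tag{6}$$
Consequently, for a vertex $X$ in either level, the edges at $X$ have total weight at most $\mu(X)$. By (5), each of them has weight at most $4\mu(X)/n$.

Summing (6) over all edges between the two levels gives
$$\sum_{AB}\omega(AB)\bigl(e^{H(B)-H(A)}-1\bigr)\le0.09 .$$
All terms are nonnegative, so the steep edges have total weight at most $0.09/(e-1)<0.06$.

Now let $\ell\in\{k,k+1\}$. By (3), every $A$ of size $\ell$ satisfies
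$$\mathbf 1[A\text{ is rich}]\;e^{H(A)}\le\sum_{i=1}^{n-\ell}n^{-2i}\sum_{B\supset A,\ |B|=\ell+i}e^{H(B)}.$$
Average over $A$ and divide by $z_k$. By (5), the rich sets of size $\ell$ have total weight at most
$$\sum_{i=1}^{n-\ell}n^{-2i}\binom{n-\ell}{i}\frac{z_{\ell+i}}{z_k}\le\sum_{i\ge1}\frac{1.09^{\,i+1}}{n^i}=o(1).$$

Delete all steep edges and all rich vertices. The remaining edges have total weight greater than $0.9$. Next, repeatedly delete any vertex whose current degree is less than $n/10$. Deleting $X$ removes edge weight at most $(n/10)\cdot4\mu(X)/n=0.4\mu(X)$. So these deletions remove total weight at most $0.4\cdot2.09<0.9$. Some edge survives, and the surviving graph is the required $G$.

**Step 3: the image of a random walk moves far.** Put $\tau=2\lfloor n/1000\rfloor\le n/500$. Let $X_0,\dots,X_\tau$ be the simple random walk on $G$, with $X_0$ chosen with probability proportional to its degree. This walk is stationary and reversible.

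In a closed walk of length $\tau$ in the hypercube, the steps can be paired so that paired steps flip the same element. There are at most $\tau^{\tau/2}$ pairings. Hence at most $(\tau n)^{\tau/2}$ such walks start at a given vertex. The same bound holds for walks of length $\tau$ between any two given vertices. Indeed, the $\tau$-th power of the adjacency matrix is positive semidefinite, so no entry exceeds the largest diagonal entry.

Given $X_0$, each particular walk has probability at most $(10/n)^\tau$. Thus, for all vertices $A,B$ of $G$,
$$\mathbb P(X_\tau=B\mid X_0=A)\le(100\tau/n)^{\tau/2}\le5^{-\tau/2}\le e^{-n/1000}.$$
Since $\phi$ is injective, for each $A$ the number of $B$ with $|\phi(A)\triangle\phi(B)|\le10m$ is at most
$$(N+1)^{10m}\le n^{30m}\le e^{3n/10^4}.$$
Therefore $|\phi(X_0)\triangle\phi(X_\tau)|>10m$ with probability $1-o(1)$. By reversibility,
$$\mathbb E\,|\phi(X_\tau)\setminus\phi(X_0)|=\tfrac12\,\mathbb E\,|\phi(X_0)\triangle\phi(X_\tau)|\ge4m. \tag{7}$$

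**Step 4: the prices do not move far.** Every real function $g$ on the vertices of $G$ satisfies
$$\mathbb E\bigl(g(X_\tau)-g(X_0)\bigr)^2\le\tau\,\mathbb E\bigl(g(X_1)-g(X_0)\bigr)^2. \tag{8}$$
This is Ball's Markov type inequality [3], and we recall its proof. The transition operator $P$ is self-adjoint with respect to the stationary measure, and its eigenvalues lie in $[-1,1]$. We have $\mathbb E(g(X_s)-g(X_0))^2=2\langle g,(I-P^s)g\rangle$. So (8) follows from the inequality $1-\lambda^\tau\le\tau(1-\lambda)$ for $\lambda\in[-1,1]$.

Apply (8) to each $u_y$ and sum over $y$. Since $G$ has no steep edge, (4) and $N\le tm$ give
$$\mathbb E\sum_{y\in[N]}\bigl(u_y(X_\tau)-u_y(X_0)\bigr)^2\le\frac n{500}\cdot\frac{100\,tN}n\le\frac{t^2m}5. \tag{9}$$

Consider $y\in\phi(X_\tau)\setminus\phi(X_0)$. Either $y\in Y(X_0)$ or $c_y(X_0)>t$. Fewer than $m$ elements are of the first kind, because $X_0$ is not rich. An element of the second kind has $u_y(X_0)=0$ and $u_y(X_\tau)=t$, so it contributes $t^2$ to the sum in (9). Hence
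$$\mathbb E\,|\phi(X_\tau)\setminus\phi(X_0)|\le m+m/5,$$
contradicting (7). ∎

## 3. Random monotone tests

The construction and the arguments in this section are adapted from [7]. Put
$$p=\frac{3\ln n}{m},\qquad W=\left\lfloor\frac1{10p}\right\rfloor,\qquad T=\left\lceil\frac{N+1}W\right\rceil .$$
Then
$$(1-p)^m\le n^{-3},\qquad (1-p)^W\ge\frac9{10},\qquad t=O\!\left(\frac{N\ln n}n\right),\qquad T=O\!\left(\frac{N\ln^2n}n\right). \tag{10}$$
For $j\in[T]$, *band $j$* consists of the sets $S\subseteq[N]$ with $(j-1)W\le|S|<jW$. Write $b(S)$ for the index of the band containing $S$.

A *random test for band $j$ of strength $\rho\ge1$* is a list of subsets of $[N]$, called *clauses*. The number of clauses is Poisson with mean $\rho(1-p)^{-jW}$. Each clause contains each element of $[N]$ with probability $p$, and all choices are independent.

A set, in any band, *passes* the test if it meets every clause. Supersets of a passing set also pass.

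By Poisson thinning, the number of clauses with any given property is Poisson. In particular, for $S$ in band $j$, the number of clauses disjoint from $S$ is Poisson with mean
$$\rho(1-p)^{|S|-jW}\in[\rho,\ 10\rho/9]. \tag{11}$$

Call a test for band $j$ *fragile* if the following holds. For every $S$ in band $j$ and every $Y\subseteq S$ with $|Y|\ge m$, there is $D\subseteq Y$ with $|D|\le6\ln n$ such that $S\setminus D$ fails the test.

**Lemma 5.** *A random test of strength $\rho\ge1$ is fragile with probability at least $1-e^{-n^2}$.*

*Proof.* It suffices to consider $|Y|=m$. Fix $S$ and $Y$. Call a clause $F$ *useful* if $F\cap S\subseteq Y$ and $|F\cap Y|\le6\ln n=2pm$. If there is a useful clause, we can take $D=F\cap Y$.

By independence and Markov's inequality, a clause is useful with probability at least $\frac12(1-p)^{|S|-m}$. By (10) and (11), the number of useful clauses is Poisson with mean at least $n^3/2$. There are at most $3^N$ pairs $(S,Y)$. So the test is not fragile with probability at most $3^Ne^{-n^3/2}\le e^{-n^2}$. ∎

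**Lemma 6.** *There are increasing functions $Z_1,\dots,Z_T:Q_N\to\mathbb Z_{\ge0}$ with the following properties.*

**(a)** *If $S$ is in band $j$, $Y\subseteq[N]\setminus S$ and $|Y|\ge m$, then some $D\subseteq Y$ satisfies $|D|\le\sqrt n$ and $Z_j(S\cup D)>0$.*

**(b)** *If $S$ is in band $j$, $Y\subseteq S$ and $|Y|\ge m$, then some $D\subseteq Y$ satisfies $|D|\le6(\ln n)Z_j(S)$ and $Z_j(S\setminus D)=0$.*

**(c)** *Every chain $\mathcal C\subseteq Q_N$ with at most one member in each band satisfies*
$$\sum_{S\in\mathcal C}Z_{b(S)}(S)\le\frac{24N\ln n}{\sqrt n}.$$

*Proof.* For each band take $2N$ random tests of strength $\rho=\sqrt n/4$, all independent. Let $Z_j(S)$ be the number of tests for band $j$ that $S$ passes. These functions are increasing. We show that each property holds with probability $1-o(1)$.

(a) Fix $S$, $Y$ and one test for band $j=b(S)$. By (11) and Markov's inequality, the probability that more than $\sqrt n$ clauses miss $S$ is at most $10/36$. The probability that some clause misses $S\cup Y$ is at most $(10\rho/9)(1-p)^m=o(1)$.

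So with probability at least $1/2$, neither event occurs. In that case, choose one element of $Y$ from each clause that misses $S$. This gives a suitable $D$. The probability that none of the $2N$ tests supplies such a $D$ is at most $4^{-N}$, and there are at most $3^N$ pairs $(S,Y)$.

(b) By Lemma 5, all $2NT$ tests are fragile with probability $1-o(1)$. For each test for band $j$ that $S$ passes, take the subset of $Y$ given by fragility. Let $D$ be the union of these subsets. Then $S\setminus D$ fails these tests, and it also fails every test that $S$ fails.

(c) Such a chain is determined by its number of members together with, for each $y\in[N]$, the number of members containing $y$. So there are at most $(T+1)^{N+1}\le n^{2N}$ such chains.

For a fixed chain, the sum in (c) is a sum of at most $2NT$ indicator variables. They are independent, since they concern different tests. By (11), each equals $1$ with probability at most $e^{-\sqrt n/4}$. Put $K=\lceil24N\ln n/\sqrt n\rceil$. The probability that the sum is at least $K$ is at most
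$$\bigl(2NTe^{-\sqrt n/4}\bigr)^K\le e^{-K\sqrt n/8}\le n^{-3N}.$$
A union bound over the chains completes the proof. ∎

## 4. Proofs of Theorems 1 and 2

We need a version of (2) for deleting coordinates. Given a weak embedding $\phi$, put
$$S(A)=\phi([n]\setminus A),\qquad \phi^*(A)=[N]\setminus S(A).$$
Then $\phi^*$ is also a weak embedding. Write $Y^*(A)$ for the set $Y(A)$ defined using $\phi^*$, so that $Y^*(A)\subseteq S(A)$. Applying (2) to $\phi^*$ shows that for every $D\subseteq Y^*(A)$ there is a set $B$ with
$$B\supseteq A,\qquad |B\setminus A|\le t|D|,\qquad S(B)\subseteq S(A)\setminus D. \tag{12}$$

### Proof of Theorem 1

The inequality $R^{\mathrm w}_q(n)\ge R^{\mathrm w}_2(n)$ is immediate. Let $N=\lfloor cn^{5/4}/\ln^2n\rfloor$, where $c>0$ is a small absolute constant. For large $n$ we have $n\le N\le n^2$.

Take the functions from Lemma 6. Colour $S\subseteq[N]$ blue if $Z_{b(S)}(S)>0$, and red otherwise. We show that neither colour contains a weak copy of $Q_n$.

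**There is no red copy.** Suppose that $\phi$ is a weak embedding with red image. Let $A$ be rich, and let $j=b(\phi(A))$. Apply Lemma 6(a) to $\phi(A)$ and $Y(A)$, and then apply (2). We obtain $J(A)\supseteq A$ with
$$|J(A)\setminus A|\le t\sqrt n,\qquad Z_j(\phi(J(A)))>0.$$
The set $\phi(J(A))$ is red, so it is not in band $j$. It contains $\phi(A)$, so it lies in a higher band. In particular $J(A)\ne A$, and $J$ is a jump rule.

Along any route $A_1,\dots,A_s$, the bands of the sets $\phi(A_i)$ strictly increase. Hence $s\le T$. By (10), the route has length at most
$$Tt\sqrt n=O\!\left(\frac{N^2\ln^3n}{n^{3/2}}\right)=O\!\left(\frac{c^2n}{\ln n}\right).$$
For small enough $c$, this contradicts Lemma 4.

**There is no blue copy.** Suppose that $\phi$ is a weak embedding with blue image. Let $A$ be rich for $\phi^*$, and let $j=b(S(A))$. Apply Lemma 6(b) to $S(A)$ and $Y^*(A)$, and then apply (12). We obtain $J(A)\supseteq A$ with
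$$|J(A)\setminus A|\le6t(\ln n)\,Z_j(S(A)),\qquad Z_j(S(J(A)))=0.$$
The set $S(J(A))$ is blue, so it is not in band $j$. It is contained in $S(A)$, so it lies in a lower band. Thus $J$ is a jump rule for $\phi^*$.

Along any route $A_1,\dots,A_s$, the sets $S(A_i)$ form a decreasing chain and lie in distinct bands. By Lemma 6(c) and (10), the route has length at most
$$6t\ln n\cdot\frac{24N\ln n}{\sqrt n}=O\!\left(\frac{N^2\ln^3n}{n^{3/2}}\right)=O\!\left(\frac{c^2n}{\ln n}\right).$$
For small enough $c$, this contradicts Lemma 4 applied to $\phi^*$.

Hence $R^{\mathrm w}_2(n)\ge N+1$. ∎

### Proof of Theorem 2

Let $N=\lfloor cn^{3/2}/\ln^{5/2}n\rfloor$, where $c>0$ is a small absolute constant. For each band take one random test of strength $1$. Let $\mathcal F$ consist of the sets that pass the test of their own band.

By (11), each set belongs to $\mathcal F$ with probability at least $e^{-10/9}>0.3$. So the expected Lubell mass is at least $0.3(N+1)$. The mass never exceeds $N+1$, and by Lemma 5 all tests are fragile with probability $1-o(1)$. We may therefore fix an outcome in which all tests are fragile and the mass is at least $N/4$.

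Suppose that $\phi$ is a weak embedding of $Q_n$ with image in $\mathcal F$. Let $A$ be rich for $\phi^*$, and let $j=b(S(A))$. Fragility and (12) give $J(A)\supseteq A$ such that $|J(A)\setminus A|\le6t\ln n$ and $S(J(A))$ fails the test for band $j$. Since $S(J(A))$ belongs to $\mathcal F$ and is contained in $S(A)$, it lies in a lower band.

Thus $J$ is a jump rule for $\phi^*$, and every route has at most $T$ terms. So every route has length at most
$$6Tt\ln n=O\!\left(\frac{N^2\ln^4n}{n^2}\right)=O\!\left(\frac{c^2n}{\ln n}\right).$$
For small enough $c$, this contradicts Lemma 4. Hence $\mathcal F$ is $Q_n$-free. ∎

## 5. Proof of Theorem 3

Here $N\to\infty$ with $d$ fixed, so the union bounds of Section 3 are unavailable. We keep the scheme of bands and forced jumps, and take as our test the linear independence condition of Ellis, Ivan and Leader [6]. The parameters in this section are independent of the earlier ones.

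Fix a large $d$, and put
$$W=\lfloor\log_2d-\log_2\log_2d\rfloor,\qquad T=\left\lfloor\frac{d-2^W}2\right\rfloor,\qquad \ell_j=\lfloor N/2\rfloor+jW .$$
Since $2^W\le d/\log_2d$, we have $T(W-1)=(\frac12-o(1))\,d\log_2d$ as $d\to\infty$.

For $j\in[T]$, band $j$ now consists of the sets $S\subseteq[N]$ with $\ell_{j-1}\le|S|<\ell_j$. For each $j\in[T]$ and $y\in[N]$, choose $v_j(y)\in\mathbb F_2^{\ell_j}$ uniformly and independently. Let $\mathcal F$ consist of the sets $S$ that lie in some band $j$ and for which the vectors $(v_j(y))_{y\in S}$ are linearly independent.

**The size of $\mathcal F$.** A set $S$ in band $j$ is excluded with probability at most
$$\sum_{i=0}^{|S|-1}2^{i-\ell_j}<2^{|S|-\ell_j}.$$
These bounds sum to less than $1$ over the $W$ levels of a band. As $N\to\infty$, each level that we use has size $(1-o(1))\binom N{\lfloor N/2\rfloor}$. So some choice of the vectors gives
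$$|\mathcal F|\ge\bigl(T(W-1)-o(1)\bigr)\binom N{\lfloor N/2\rfloor}.$$

**The family $\mathcal F$ is $Q_d$-free.** Suppose that $\phi$ is a weak embedding of $Q_d$ with image in $\mathcal F$. Let $A\subseteq[d]$ satisfy $d-|A|>2^W$, and let $\phi(A)$ lie in band $j$. We claim that there are distinct $x,x'\in[d]\setminus A$ such that $\phi(A\cup\{x,x'\})$ lies in a higher band.

Let $V$ be the span of the vectors $v_j(y)$ with $y\in\phi(A)$. It has dimension $|\phi(A)|\ge\ell_j-W$, so it has at most $2^W$ cosets in $\mathbb F_2^{\ell_j}$. For $x\in[d]\setminus A$, put
$$\sigma(x)=\sum_{y\in\phi(A\cup\{x\})}v_j(y).$$
By the pigeonhole principle, there are distinct $x,x'$ with $\sigma(x)+\sigma(x')\in V$. Let
$$\Delta=\phi(A\cup\{x\})\,\triangle\,\phi(A\cup\{x'\}).$$
This set is nonempty because $\phi$ is injective. It is disjoint from $\phi(A)$, and $\sum_{y\in\Delta}v_j(y)\in V$. Hence the vectors $v_j(y)$ with $y\in\phi(A)\cup\Delta$ are linearly dependent.

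The set $\phi(A\cup\{x,x'\})$ contains $\phi(A)\cup\Delta$ and belongs to $\mathcal F$. So it cannot lie in band $j$, and it must lie in a higher band. This proves the claim.

Starting from $A=\emptyset$, we can apply the claim $T$ times, since $d-2(T-1)>2^W$. This produces sets in $T+1$ different bands, which is impossible. Therefore $\pi(Q_d)\ge T(W-1)$. ∎

## 6. What remains open

Theorem 1 settles the linearity question, but it does not determine the order of $R^{\mathrm w}_2(n)$. That order now lies between $n^{5/4-o(1)}$ and $n^2$. Our exponent is smaller than the exponent $3/2$ proved for induced copies in [7] because adding a coordinate costs up to $t=O((N/n)\ln n)$ steps in (2), whereas a private coordinate costs one step. Similarly, the order of $\pi(Q_d)$ now lies between $d\log d$ and $d^2$.
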